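\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{exm}[thm]{Example}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{\bf Remark}
\numberwithin{equation}{section}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Cok}{\operatorname{Cok}}
\newcommand{\curv}{\operatorname{curv}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\fs}{\mathfrak{s}}

\begin{document}
\title[Total reflexivity and Betti numbers]{Total reflexivity and Betti numbers via perfect pairs of matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

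\begin{abstract}
We construct perfect pairs of matrices over a commutative artinian ring $R$. This yields a non-reflexive module $M$ with $\Ext_R^{\geq 1}(M,R)=0=\Ext_R^{\geq 1}(M^*,R)$, and so settles the independence of the total reflexivity conditions over commutative rings. It also yields modules whose Betti numbers grow exponentially without being eventually non-decreasing, and shows that the curvatures of modules over local rings are dense in $[1,\infty)$.
\end{abstract}

\section{Introduction}

Let $R$ be a commutative noetherian local ring, let $M$ be a finitely generated $R$-module, and write $M^*=\Hom_R(M,R)$. The module $M$ is \emph{totally reflexive}, or \emph{Gorenstein-projective}, if it satisfies the following conditions of Auslander and Bridger \cite{ABr}:
\begin{enumerate}
\item[(G1)] $\Ext_R^i(M,R)=0$ for all $i\geq 1$;
\item[(G2)] $\Ext_R^i(M^*,R)=0$ for all $i\geq 1$;
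\item[(G3)] the evaluation map $M\rightarrow M^{**}$ is bijective.
\end{enumerate}
Avramov and Martsinkovsky \cite{AM} asked whether these conditions are independent. Jorgensen and \c{S}ega \cite{JS} showed that neither (G1) nor (G2) can be dropped. Ringel and Zhang showed that (G3) cannot be dropped over a certain noncommutative algebra, and they record the commutative case as an open problem; see \cite[1.7]{RZ}. Our first goal is to solve this problem.

Our second goal concerns the Betti numbers $\beta_n(M)$. Avramov asked whether they are eventually non-decreasing \cite[Problem 4.3.3]{Av}. This is true for rings with radical cube zero \cite{Les}, and the ratios of consecutive Betti numbers are eventually bounded over any fixed ring \cite{Kim}. A negative answer was recently given in \cite{TP}, by modules with bounded Betti numbers and by their tensor powers. These modules have polynomial growth. We treat the case of exponential growth, where the \emph{curvature}
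$$\curv M=\limsup_{n\to\infty}\beta_n(M)^{1/n}$$
exceeds one.

Our construction for both problems has an analogue in the classification by Chen, Shen and Zhou of Gorenstein-projective modules over a monomial algebra \cite{CSZ}. They build complete resolutions from cycles of \emph{perfect pairs} of paths. Such a pair is defined by two annihilator conditions, one responsible for the exactness of the complex and the other for the exactness of its dual. We replace the arrows of a cycle by generic matrices. The two conditions then survive in low degrees, and we show that the remaining degrees can be repaired for each condition separately. Generic complexes are a classical tool; see \cite{Bru}. The use of a parameter of infinite multiplicative order in Section 4 follows \cite{GP,JS,RZ}.

The paper is arranged as follows. Section 2 fixes notation and recalls two known facts. In Section 3, we define perfect pairs of matrices and give the construction of rings used in the rest of the paper; see Proposition \ref{prop:glue}. In Section 4, we obtain an acyclic complex whose dual has homology in any prescribed finite union of pairs of adjacent degrees; see Theorem \ref{thm:complex}. As a consequence, (G1) and (G2) do not imply (G3), even for a module with two generators over a commutative local ring with radical cube zero; see Corollary \ref{cor:indep}.

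In Section 5, we construct for all $p\geq 3$ and $q\geq 2$ a module $M$ over an artinian local ring with $\Omega^p(M)\simeq M^{\oplus q}$. Its Betti numbers are prescribed up to a binomial convolution; see Theorem \ref{thm:betti}. In Section 6, we deduce that curvatures are dense in $[1,\infty)$. We also deduce that a Betti sequence of exponential growth may drop infinitely often by a factor as large as we please; see Corollary \ref{cor:drop}.

For background on infinite free resolutions, we refer to \cite{Av}.

\section{Complexes of free modules}

This section contains our conventions and two known results. Throughout, $k$ is a field, unadorned tensor products are over $k$, and all rings are commutative.

Let $S=\bigoplus_{j\geq 0}S_j$ be a graded algebra generated by $S_1$ over $S_0=k$. A \emph{linear complex} $(V,\partial)$ over $S$ consists of finite-dimensional vector spaces $V_n$ and matrices
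$$\partial_n\in \Hom_k(V_n,V_{n-1})\otimes S_1 \quad\mbox{with}\quad \partial_n\partial_{n+1}=0 .$$
The spaces are indexed either by all integers or by the nonnegative ones. Each $S$-module $N$ gives a complex $V\otimes N$, whose homology we denote by $\HH_n(N)$. If $N$ is graded, then $\HH_n(N)$ is the direct sum of the spaces $\HH_n(N)_j$, the homology of
$$V_{n+1}\otimes N_{j-1}\longrightarrow V_n\otimes N_j\longrightarrow V_{n-1}\otimes N_{j+1}.$$

The first result is the usual translation of (G1)--(G3) into the language of complexes; compare \cite{ABr,RZ}.

\begin{lem}\label{lem:translate}
Let $(F,\partial)$ be a complex of finitely generated free $R$-modules such that $F^*$ is acyclic and $\HH_n(F)=0$ for $n\geq 1$. Set $M=\Cok\partial_1$. Then $M$ satisfies {\rm (G1)}, we have $\Ext_R^i(M^*,R)\simeq \HH_{-1-i}(F)$ for $i\geq 1$, and there is an exact sequence
$$0\longrightarrow \HH_0(F)\longrightarrow M\longrightarrow M^{**}\longrightarrow \HH_{-1}(F)\longrightarrow 0$$
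whose middle map is the evaluation.
\end{lem}

\begin{proof}
The complex $F_{\geq 0}$ is a free resolution of $M$, which gives (G1). Moreover, $M^*=\Ker\partial_1^*$ has the free resolution $\cdots\rightarrow F_{-2}^*\rightarrow F_{-1}^*$. Dualizing it computes $\Ext_R^i(M^*,R)$ and identifies $M^{**}$ with $\Ker\partial_{-1}$. Under this identification the evaluation map is induced by $\partial_0$.
\end{proof}

The second result is needed only in Section 5. The existence statement is \cite[Theorem 0.1]{ES}, and the formula is due to \cite{HK}.

\begin{lem}\label{lem:pure}
Let $B=k[t_1,\dots,t_m]$, and let $0=d_0<d_1<\cdots<d_m$ be integers. Then there is a nonzero graded $B$-module $U$ of finite length such that each $\Tor_i^B(k,U)$ is concentrated in degree $d_i$. Moreover,
$$\dim \Tor_i^B(k,U)=c\prod_{j\neq i}|d_j-d_i|^{-1}$$
for a constant $c>0$ independent of $i$. \hfill $\square$
\end{lem}

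\section{Perfect pairs of matrices}

In this section, we show that generic matrices inherit the annihilators of arrows in low degrees. We then enlarge the ring so as to remove the remaining homology.

The following is the analogue of conditions (P2) and (P3) in \cite[Definition 3.3]{CSZ}.

\begin{defn}
Let $\partial$ and $\partial'$ be matrices over a ring with $\partial\partial'=0$. The pair $(\partial,\partial')$ is \emph{right perfect} if each column annihilated by $\partial$ is a linear combination of the columns of $\partial'$. It is \emph{left perfect} if the transposed pair $(\partial'^{\,T},\partial^T)$ is right perfect. \hfill $\square$
\end{defn}

Thus a complex of free modules is exact in degree $n$ if and only if $(\partial_n,\partial_{n+1})$ is right perfect. Its dual is exact there if and only if this pair is left perfect.

Let $p\geq 3$. Consider a quiver with vertex set $\mathbb{Z}/p\mathbb{Z}$ whose arrows form nonempty finite sets $Q^i$, where each arrow in $Q^i$ goes from $i$ to $i-1$. For each $i$, fix a space $\mathcal{R}_i$ of linear combinations of the paths $\alpha\beta$ with $\alpha\in Q^i$ and $\beta\in Q^{i+1}$. Fix also a vector space $U_i$ of finite dimension at least two, together with a basis.

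For $\alpha\in Q^i$, let $X_\alpha=(x^\alpha_{ca})$ be a matrix of indeterminates of the size of a linear map $U_i\rightarrow U_{i-1}$. Let $P$ be the polynomial ring in all these indeterminates. The \emph{generic ring} $S$ of these data is the quotient of $P$ by the entries of all the matrices $\sum c_{\alpha\beta}X_\alpha X_\beta$ with $\sum c_{\alpha\beta}\alpha\beta\in\mathcal{R}_i$ for some $i$.

\begin{lem}\label{lem:generic}
The following statements hold for each vertex $i$.
\begin{enumerate}
\item If vectors $v_\alpha\in U_i$ satisfy $\sum_{\alpha\in Q^i}X_\alpha v_\alpha=0$ over $S$, then they are all zero.
\item If $z_\alpha\in U_i\otimes S_1$ satisfy $\sum_{\alpha\in Q^i}X_\alpha z_\alpha=0$ over $S$, then there are relations $\sum c^\nu_{\alpha\beta}\alpha\beta\in \mathcal{R}_i$ and vectors $v_\nu\in U_{i+1}$ such that
$$z_\alpha=\sum_{\nu,\beta}c^\nu_{\alpha\beta}X_\beta v_\nu\quad\mbox{for all }\alpha\in Q^i.$$
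\end{enumerate}
\end{lem}

\begin{proof}
Statement (1) holds because the entries of the $X_\alpha$ are linearly independent in $S_1$.

For (2), grade $P$ by $\mathbb{Z}^p$, giving the degree $\epsilon_j$ to the entries of the matrices attached to $Q^j$. The equations coming from $\mathcal{R}_j$ have degree $\epsilon_j+\epsilon_{j+1}$, and these degrees are pairwise distinct because $p\geq 3$. We may therefore assume that all the entries $z_{\alpha,a}$ have one degree $\epsilon_j$. For each row index $c$, the quadric
$$f_c=\sum_{\alpha,a}x^\alpha_{ca}z_{\alpha,a}\in P$$
is a linear combination of the equations of degree $\epsilon_i+\epsilon_j$.

Suppose first that $f_c=0$ in $P$ for all $c$; this is automatic if $j\neq i\pm 1$. For fixed $c$ the $x^\alpha_{ca}$ are distinct indeterminates, so each $z_{\alpha,a}$ lies in their span. As there are at least two rows, all $z_\alpha$ vanish.

If $j=i-1$, we can write
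$$f_c=\sum_{\delta,\alpha,e,f}\mu_{\delta\alpha ef}\sum_h x^\delta_{eh}x^\alpha_{hf}$$
with $\delta\in Q^{i-1}$, $\alpha\in Q^i$ and scalars $\mu_{\delta\alpha ef}$. Choose $h\neq c$. The monomial $x^\delta_{eh}x^\alpha_{hf}$ does not occur on the left, so its coefficient $\mu_{\delta\alpha ef}$ is zero. Hence $f_c=0$, and we are in the previous case.

If $j=i+1$, fix $c$ and a basis $\sum c^\nu_{\alpha\beta}\alpha\beta$ of $\mathcal{R}_i$. We can write
$$f_c=\sum_{\nu,e,f}\mu_{\nu ef}\sum_{\alpha,\beta,a}c^\nu_{\alpha\beta}x^\alpha_{ea}x^\beta_{af}.$$
Comparing the coefficients of $x^\alpha_{ca}$ gives the assertion, with $v_\nu=(\mu_{\nu cf})_f$.
\end{proof}

The transposes of the $X_\alpha$ are generic matrices for the opposite quiver with the opposite relations, and they define the same ring $S$. Hence Lemma \ref{lem:generic} applies to them as well.

We now describe how to enlarge a quotient of $S$.

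\begin{defn}\label{defn:datum}
A \emph{gluing datum} over $S$ consists of the following:
\begin{enumerate}
\item a finite-dimensional graded quotient $A$ of $S$ with $A_1=S_1$, and a finite-dimensional $A$-module $T$; we write $N=A\oplus T$ for the trivial extension ring, in which $T^2=0$, and $\mathfrak{n}=A_{\geq 1}\oplus T$ for its maximal ideal;
\item a linear surjection $\eta\colon N\rightarrow H$ onto a vector space, which vanishes on $A$ and on $A_{\geq 1}T$;
\item a subspace $\fs\subseteq A_{\geq 2}\oplus T$ with $\mathfrak{n}\fs=0$ and $\eta(\fs)=0$. \hfill $\square$
\end{enumerate}
\end{defn}

For $x\in N$, let $x_1$ be its component in $A_1$. Given a linear map $\gamma\colon A_1\otimes H\rightarrow \fs$, we denote by $R_\gamma$ the space $N$ with the product
\begin{equation}\label{equ:product}
x\ast x'=xx'+\gamma(x_1\otimes\eta(x'))+\gamma(x'_1\otimes\eta(x)).
\end{equation}

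\begin{lem}
The algebra $R_\gamma$ is commutative, associative and local with maximal ideal $\mathfrak{n}$. It contains $A$ as a subalgebra.
\end{lem}

\begin{proof}
The correction term in (\ref{equ:product}) is symmetric, and its values are annihilated by $\mathfrak{n}$. It vanishes on $A\times A$, and also whenever one argument lies in $k+\mathfrak{n}^2+\fs$. Hence $1$ is a unit element, and
$$(x\ast x')\ast x''=xx'x''=x\ast(x'\ast x'')$$
for $x,x',x''\in\mathfrak{n}$. In particular, the ideal $\mathfrak{n}$ is nilpotent.
\end{proof}

Let $(V,\partial)$ be a linear complex over $S$. Then $V\otimes R_\gamma$ is a minimal complex of free $R_\gamma$-modules. We keep the symbol $\partial_n$ for the differential of $V\otimes N$, and write $\eta$ for $\id\otimes\eta$. By (\ref{equ:product}), the differential of $V\otimes R_\gamma$ is
\begin{equation}\label{equ:D}
D_n=\partial_n+\Gamma_n\eta, \qquad \Gamma_n\colon V_n\otimes H\longrightarrow V_{n-1}\otimes\fs ,
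\end{equation}
where $\Gamma_n$ is obtained by applying $\gamma$ to the entries of $\partial_n$. Note that $\eta D_n=0$. We set
$$Z_n=\eta(\Ker\partial_n)\subseteq V_n\otimes H,\qquad Y_n=\frac{V_{n-1}\otimes\fs}{(V_{n-1}\otimes\fs)\cap\partial_n(V_n\otimes N)},$$
and consider the following condition:
\begin{enumerate}
\item[(E$_n$)] each $x\in V_n\otimes N$ with $\partial_nx=0$ and $\eta(x)=0$ lies in $V_n\otimes\fs+\partial_{n+1}(V_{n+1}\otimes N)$.
\end{enumerate}
None of $Z_n$, $Y_n$ and (E$_n$) depends on $\gamma$. We call $\Gamma_n$ a \emph{matching} if it vanishes on a complement $C_n$ of $Z_n$ in $V_n\otimes H$ and induces a bijection $Z_n\rightarrow Y_n$.

\begin{prop}\label{prop:glue}
Assume that {\rm (E$_n$)} holds and that $\Gamma_n$ and $\Gamma_{n+1}$ are matchings. Then $(\partial_n,\partial_{n+1})$ is right perfect over $R_\gamma$.
\end{prop}

\begin{proof}
Let $D_nx=0$. Then $\Gamma_n\eta(x)=-\partial_nx$ has zero class in $Y_n$, so $\eta(x)\in C_n$. It follows that $\Gamma_n\eta(x)=0$ and $\partial_nx=0$. Thus $\eta(x)\in Z_n\cap C_n=0$. By (E$_n$) and (\ref{equ:D}), the element $x$ is congruent modulo the image of $D_{n+1}$ to some $s\in V_n\otimes\fs$.

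Since $Z_{n+1}\rightarrow Y_{n+1}$ is onto, we have $s=\Gamma_{n+1}\eta(z)+\partial_{n+1}x'$ for some $z,x'\in V_{n+1}\otimes N$ with $\partial_{n+1}z=0$. After changing $x'$ by an element of $\Ker\partial_{n+1}$, we may assume that $\eta(x')\in C_{n+1}$. Then $s=D_{n+1}(z+x')$.
\end{proof}

\section{The independence of the total reflexivity conditions}

In this section, we construct an infinite chain of left perfect pairs in which right perfection fails at prescribed places.

\begin{thm}\label{thm:complex}
Let $k$ be uncountable, and let $\Delta$ be a finite set of integers. Then there exist an artinian local $k$-algebra $(R,\mathfrak{m})$ with $\mathfrak{m}^3=0$ and a minimal complex $F$ of free $R$-modules of rank two, such that $F^*$ is acyclic and
$$\HH_n(F)\neq 0\quad\Longleftrightarrow\quad n\in\Delta\ \mbox{ or }\ n+1\in\Delta .$$
\end{thm}

\begin{proof}
Choose $p\geq 3$ such that the elements of $\Delta$ are pairwise incongruent modulo $p$. Choose a nonzero $\lambda\in k$ which is not a root of unity. We take two arrows from each vertex $i$, with generic $2\times 2$ matrices $X_i$ and $X_i'$. Let $S$ be the generic ring for the relations
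$$X_iX_{i+1}=0,\qquad X_i'X_{i+1}'=0,\qquad \lambda X_iX_{i+1}'+X_i'X_{i+1}=0 .$$
For $n\in\mathbb{Z}$, put $V_n=k^2$ and $\partial_n=X_n+\lambda^nX_n'$, where the indices of $X$ and $X'$ are read modulo $p$. Then $\partial_n\partial_{n+1}=0$.

\vskip 3pt
\emph{Step 1: low degrees.} We claim that $V\otimes S$ and its transpose are exact in the degrees $0$ and $1$ of $S$. Degree $0$ is covered by Lemma \ref{lem:generic}(1).

Let $z\in V_n\otimes S_1$ satisfy $X_nz+X_n'(\lambda^nz)=0$. By Lemma \ref{lem:generic}(2), there are vectors $v,v',v''$ with
$$z=X_{n+1}v+\lambda X_{n+1}'v'',\qquad \lambda^nz=X_{n+1}v''+X_{n+1}'v'.$$
Lemma \ref{lem:generic}(1) gives $v''=\lambda^nv$, so $z=\partial_{n+1}v$. Similarly, $\partial_{n+1}^Tz=0$ gives
$$z=X_n^Tv+X_n'^{\,T}v'',\qquad \lambda^{n+1}z=\lambda X_n^Tv''+X_n'^{\,T}v'.$$
Again $v''=\lambda^nv$, so $z=\partial_n^Tv$. This proves the claim.

\vskip 3pt
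\emph{Step 2: the gluing datum.} Put $s_j=\dim S_j$. Then $s_1=8p$ and $s_2\geq\binom{8p+1}{2}-12p$, whence $s_2\geq 2s_1$. Let $h=s_2-s_1+1$. We take
$$A=S/S_{\geq 3},\qquad T=H=k^h,\qquad \fs=S_2,$$
where $A_{\geq 1}T=0$ and $\eta$ is the projection onto $T$. For any $\gamma$, the ring $R_\gamma$ is graded with components $k$, $S_1\oplus H$ and $S_2$. In particular, its radical has cube zero.

By Step 1, condition (E$_n$) holds for all $n$. Moreover, $Z_n=V_n\otimes H$ and
$$\dim Y_n=2s_2-(2s_1-2)=2h=\dim Z_n.$$
The same is true for the transposed complex. We write $Y_n^T$ for the cokernel of $\partial_n^T\colon k^2\otimes S_1\rightarrow k^2\otimes S_2$.

View $\Gamma_n$ as a linear map from $H$ to the space of $2\times 2$ matrices over $S_2$. Then
$$\Gamma_n=\Phi_n+\lambda^n\Phi_n',$$
where $\Phi_i$ and $\Phi_i'$, for $i\in\mathbb{Z}/p\mathbb{Z}$, range independently over all such maps as $\gamma$ varies. Fix bases, and let $a_n(\gamma)$ and $a_n^T(\gamma)$ be the determinants of the maps
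\begin{align*}
k^2\otimes H&\longrightarrow Y_n, & v\otimes x&\longmapsto \Gamma_n(x)v,\\
k^2\otimes H&\longrightarrow Y_n^T, & v\otimes x&\longmapsto \Gamma_n(x)^Tv.
\end{align*}
These are polynomial functions of $\gamma$. Their non-vanishing means that we have a matching for the complex and for its transpose, respectively.

\vskip 3pt
\emph{Step 3: the choice of $\gamma$.} Fix a nonzero $x_0\in H$. Let $L$ be the vector space of those $\gamma$ for which the first column of $\Gamma_n(x_0)$ is zero for every $n\in\Delta$.

Let $n\notin\Delta$. At most one $n'\in\Delta$ is congruent to $n$ modulo $p$. If there is one, then $\Gamma_n$ and $\Gamma_{n'}$ can be prescribed independently, because $\lambda^n\neq\lambda^{n'}$. In either case $\Gamma_n$ takes all possible values on $L$. So neither $a_n$ nor $a_n^T$ vanishes identically on $L$.

Let $n\in\Delta$. The only restriction on $\Gamma_n$ is that both columns of $\Gamma_n(x_0)^T$ lie in $0\oplus S_2$. The image of this subspace in $Y_n^T$ has dimension at least
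$$2h-s_2=s_2-2s_1+2\geq 2.$$
We may thus choose the two columns with linearly independent classes. We complete these classes to a basis of $Y_n^T$ by means of the values of $\Gamma_n$ on a complement of $kx_0$. So $a_n^T$ does not vanish identically on $L$.

Since $k$ is uncountable, there is $\gamma\in L$ with $a_n^T(\gamma)\neq 0$ for all $n$ and $a_n(\gamma)\neq 0$ for all $n\notin\Delta$. Put $R=R_\gamma$ and $F=V\otimes R$. By Proposition \ref{prop:glue}, the complex $F^*$ is acyclic, and $\HH_n(F)=0$ unless $n$ or $n+1$ lies in $\Delta$.

Finally, let $n\in\Delta$. The element $(1,0)^T\otimes x_0$ is a cycle of $F_n$. It is not a boundary, because $\eta D_{n+1}=0$. The map $k^2\otimes H\rightarrow Y_n$ is not injective, hence not surjective. Its cokernel is the part of $\HH_{n-1}(F)$ in degree $2$ of $R$. Therefore $\HH_n(F)$ and $\HH_{n-1}(F)$ are both nonzero.
\end{proof}

We can now answer the question of \cite[1.7]{RZ}.

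\begin{cor}\label{cor:indep}
Over any uncountable field, there exist a commutative artinian local algebra $(R,\mathfrak{m})$ with $\mathfrak{m}^3=0$ and an $R$-module $M$ with two generators such that
$$\Ext_R^i(M,R)=0=\Ext_R^i(M^*,R)\quad\mbox{for all } i\geq 1,$$
while $M\rightarrow M^{**}$ is neither injective nor surjective. Consequently, {\rm (G1)}, {\rm (G2)} and {\rm (G3)} are independent over commutative artinian local rings.
\end{cor}

\begin{proof}
Apply Lemma \ref{lem:translate} to the complex of Theorem \ref{thm:complex} for $\Delta=\{0\}$. The other two examples needed for independence are those of \cite{JS}; see \cite[1.7]{RZ}.
\end{proof}

\begin{rem}
The exponent three cannot be lowered. If $\mathfrak{m}^2=0$, each submodule of a free module is a direct sum of copies of $R$ and $R/\mathfrak{m}$. Then (G1) alone implies total reflexivity by \cite[Theorem 1.3]{RZ}.
\end{rem}

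\section{The modules with self-similar resolutions}

In this section, we apply the construction to a cycle in which one arrow is replaced by $q$ parallel arrows. The ranks of the free modules now vary, so the main difficulty is to arrange that $\dim Z_n=\dim Y_n$ for all $n$.

\begin{thm}\label{thm:betti}
Let $k$ be any field. Let $p\geq 3$ and $q\geq 2$, and put $m=4p-4$. Let $(g_n)_{n\geq -m}$ be nonnegative integers, not all zero, with $g_{n+p}=qg_n$. Then there exist an artinian local $k$-algebra $R$ with residue field $k$ and a finitely generated $R$-module $M$ such that $\Omega^p(M)\simeq M^{\oplus q}$ and
$$\beta_n(M)=\sum_{i=0}^m\binom{m}{i}g_{n-i}\quad\mbox{for all }n\geq 0.$$
\end{thm}

The proof is given at the end of the section. We first specify the linear complex.

Let $W=k^q$. Choose spaces $G_n$ of dimension $g_n$ with $G_{n+p}=G_n\otimes W$, and put
$$V_n=\bigoplus_{i=0}^m \textstyle\bigwedge^i(k^m)\otimes G_{n-i}\qquad (n\geq 0).$$
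Then $V_{n+p}=V_n\otimes W$, and $b_n=\dim V_n$ is the number displayed in the theorem. We have $b_n\geq 2$ because $m+1\geq 2p$.

Let $\partial_1,\dots,\partial_p$ be generic matrices, with $\partial_n$ of the size of a map $V_n\rightarrow V_{n-1}$, and define $\partial_{n+p}=\partial_n\otimes\id_W$. Let $S$ be the quotient of the polynomial ring in their entries by the equations $\partial_n\partial_{n+1}=0$. Since $V_p=V_0\otimes W$, the matrix $\partial_p$ is a row of $q$ generic matrices of the size of a map $V_0\rightarrow V_{p-1}$. Hence $S$ is a generic ring in the sense of Section 3. Here $U_i=V_i$ for $0\leq i<p$, there are $q$ arrows starting at $0$ and one arrow starting at each other vertex, and every path of length two is a relation. Lemma \ref{lem:generic} gives
\begin{equation}\label{equ:low}
\HH_n(S)_0=0=\HH_n(S)_1\qquad(n\geq 1),
\end{equation}
first for $n\leq p$, and then for all $n$ by tensoring with $W$.

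Let $B=k[t_1,\dots,t_m]$. The Koszul differential on $t_1,\dots,t_m$, tensored with the identity maps of the $G_n$, makes $V$ a linear complex over $B$. It is compatible with the identifications $V_{n+p}=V_n\otimes W$. So there is a graded homomorphism $\pi\colon S\rightarrow B$ taking $\partial$ to this differential. It is surjective, since each $t_i$ occurs as an entry. We regard $B$-modules as $S$-modules through $\pi$. For a graded $B$-module $U$, we then have
\begin{equation}\label{equ:koszul}
\HH_n(U)_j=\bigoplus_i \Tor_i^B(k,U)_{i+j}\otimes G_{n-i}\qquad(n\geq 1).
\end{equation}

We let polynomials in a variable $y$ act on sequences by $(yg)_n=g_{n-1}$, and we write
$$u=1+y,\qquad \chi=1-qy^p .$$
Thus $b=u^mg$. If $f\in\mathbb{Q}[y]$ is a multiple of $\chi$, then $(fg)_n=0$ for large $n$.

The module $T$ of our gluing datum will be a direct sum of modules of the following kinds.

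\begin{defn}\label{defn:block}
A \emph{block} is a finite-dimensional graded $B$-module $U$, with a map $\eta$, a subspace $\fs$ and a polynomial $f_U\in\mathbb{Z}[y]$ called its \emph{defect}, of one of three types.
\begin{enumerate}
\item[(B1)] $U=k$ in degree zero, $\eta=\id$, $\fs=0$ and $f_U=u^m$.
\item[(B2)] $U=k$ in degree zero, $\eta=0$, $\fs=U$ and $f_U=-yu^m$.
\item[(B3)] $U=U_0\oplus\cdots\oplus U_\ell$ with $\ell\geq 2$, and $\Tor_i^B(k,U)_{i+j}=0$ for all $i$ and $0<j<\ell$. Here $\eta$ is the projection onto $U_0$, $\fs=U_\ell$ and $f_U=\sigma_U-y\tau_U$, where
$$\sigma_U=\sum_i\dim\Tor^B_i(k,U)_i\,y^i,\qquad \tau_U=\sum_i\dim\Tor^B_i(k,U)_{i+\ell}\,y^i .$$
\end{enumerate}
\end{defn}

The spaces $Z_n$, $Y_n$ and the condition (E$_n$) make sense with a block $U$ in place of $N$. For type (B3), we have $Z_n=\HH_n(U)_0$ and $Y_n=\HH_{n-1}(U)_\ell$. So (\ref{equ:koszul}) shows that every block satisfies (E$_n$) for $n\geq 1$, and that
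\begin{equation}\label{equ:defect}
\dim Z_n-\dim Y_n=(f_Ug)_n\qquad(n\geq 2).
\end{equation}
For type (B3), computing the Hilbert series of $U$ from its minimal free resolution gives
\begin{equation}\label{equ:hilbert}
\sigma_U+(-y)^\ell\tau_U=u^m\sum_j(\dim U_j)(-y)^j .
\end{equation}
Setting $y=-1$, we see that every defect lies in the group
$$\mathcal{D}=\{f\in u\mathbb{Z}[y]\;|\;\deg f\leq m+1\}.$$

\begin{lem}\label{lem:lattice}
The group $\mathcal{D}$ is generated by the defects of the blocks concentrated in degrees at most two.
\end{lem}

\begin{proof}
For $0\leq s\leq m-2$, let $U^s=B/((t_1,\dots,t_s)+B_{\geq 3})$. Its Koszul homology agrees in the rows $j=0,1$ with that of $B/(t_1,\dots,t_s)$. So it is a block of type (B3) with $\ell=2$ and $\sigma_{U^s}=u^s$. By (\ref{equ:hilbert}),
$$yf_{U^s}=yu^s-y^2\tau_{U^s}\equiv u^{s+1}\pmod{u^m}.$$
As $y=u-1$ is a unit modulo $u^m$, these defects form a $\mathbb{Z}$-basis of $u\mathbb{Z}[y]/u^m\mathbb{Z}[y]$. The multiples of $u^m$ in $\mathcal{D}$ are generated by $u^m$ and $-yu^m$.
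\end{proof}

Multiplicities of blocks are nonnegative, so we need a positivity statement as well. Let $E=\mathbb{R}[y]/(\chi)$. Both $y$ and $u$ are invertible in $E$, the latter because $\chi(-1)\neq 0$. Put $w=u^{-1}$ and $z=yu^{-1}$, so that
\begin{equation}\label{equ:wz}
w+z=1,\qquad w^p=qz^p .
\end{equation}

\begin{lem}\label{lem:cone}
Let $\psi\colon E\rightarrow\mathbb{R}$ be a linear form with $\psi(w^i)\geq 0\geq\psi(z^i)$ for $1\leq i\leq 2p-1$. Then $\psi=0$.
\end{lem}

\begin{proof}
Put $c(e,j)=\psi(w^jz^{-e})$. The first equation in (\ref{equ:wz}) gives
\begin{equation}\label{equ:pascal}
c(e,j)=c(e-1,j)+c(e,j+1).
\end{equation}
We claim that $c(e,j)\leq 0$ for $1\leq e\leq p$ and $p\leq j\leq 2p$.

For $e=1$, we have $c(1,p)=q\psi(z^{p-1})\leq 0$, and $c(1,j+1)=c(1,j)-\psi(w^j)\leq c(1,j)$ for $p\leq j<2p$. For $2\leq e\leq p$, we have $c(e,2p)=q^2\psi(z^{2p-e})\leq 0$. The claim then follows from (\ref{equ:pascal}), by induction on $e$ and descending induction on $j$.

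For $1\leq i\leq p$, we obtain $0\leq q\psi(w^i)=c(p,p+i)\leq 0$. The elements $w,\dots,w^p$ form a basis of $E$, being $w^p$ times the elements $u^{p-1},\dots,u,1$. Hence $\psi=0$.
\end{proof}

\begin{prop}\label{prop:defects}
There is an integer $\ell\geq 2$ such that each element of $\mathcal{D}$ is congruent modulo $\chi$ to a sum of defects of blocks concentrated in degrees at most $\ell$.
\end{prop}

\begin{proof}
Write $m=2r$, so that $r+1=2p-1$. For $1\leq s\leq m$ and $\ell\geq 2$, let $U^{s,\ell}$ be a module given by Lemma \ref{lem:pure} for
$$d_i=i\quad(i<s),\qquad d_i=i+\ell\quad(i\geq s).$$
It is generated in degree $0$, and its socle lies in degree $d_m-m=\ell$. So it is a block of type (B3). The formula in Lemma \ref{lem:pure} shows that, up to a common positive factor depending on $s$ and $\ell$,
$$\sigma_{U^{s,\ell}}=\ell^{-(m-s+1)}\Big(\frac{u^{s-1}}{(s-1)!}+o(1)\Big),\qquad
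\tau_{U^{s,\ell}}=\ell^{-s}\Big(\frac{y^su^{m-s}}{(m-s)!}+o(1)\Big)$$
as $\ell\rightarrow\infty$. Thus suitable positive multiples of the defects converge to $u^{s-1}$ if $s>r$, and to $-y^{s+1}u^{m-s}$ if $s\leq r$.

Add the defects $u^m$ and $-yu^m$ to this list of limits, and multiply by the unit $w^{m+1}$ of $E$. The result is the list of the elements $w^i$ and $-z^i$ with $1\leq i\leq 2p-1$. By Lemma \ref{lem:cone}, no nonzero linear form is nonnegative on all of them. This property of a finite list is open, by the compactness of the unit sphere of linear forms. It is equivalent to saying that the list generates $E$ as a convex cone.

Fix $\ell$ so large that the defects of the $U^{s,\ell}$, together with $u^m$ and $-yu^m$, generate $E$ as a cone. Let $\Sigma\subseteq E$ be the monoid generated by the defects of all blocks concentrated in degrees at most $\ell$. Since defects have rational coordinates, each $x\in\Sigma$ admits an integer $c\geq 1$ with $-cx\in\Sigma$. Then $-x=(c-1)x+(-cx)$ lies in $\Sigma$. So $\Sigma$ is a group, and it contains the image of $\mathcal{D}$ by Lemma \ref{lem:lattice}.
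\end{proof}

It remains to choose the ring $A$. Fix $\ell$ as in Proposition \ref{prop:defects}, let $a=\ell+1$ and $I=\Ker\pi$, and put
$$A=S/(I_{\geq 3}+S_{>a}),\qquad \fs_A=I_2\oplus A_a .$$
Then $A_j=S_j$ for $j\leq 2$, and $A_j=B_j$ for $3\leq j\leq a$. The subspace $\fs_A$ is annihilated by $A_{\geq 1}$. In the next lemma, $Z_n$, $Y_n$ and (E$_n$) refer to $A$ with $\eta=0$ and $\fs=\fs_A$.

\begin{lem}\label{lem:ring}
The module $A$ satisfies {\rm (E$_n$)} for $n\geq 1$. There is $f_A\in\mathcal{D}$ with $\dim Z_n-\dim Y_n=(f_Ag)_n$ for $n\geq 2$.
\end{lem}

\begin{proof}
Let $\bar B=B/B_{>a}$. Since the Koszul complex resolves $k$, this is a block of type (B3) with $\sigma_{\bar B}=1$. Consider the exact sequence
$$0\longrightarrow J\longrightarrow A\longrightarrow \bar B\longrightarrow 0,\qquad J=I_1\oplus I_2 ,$$
and its long exact homology sequence, for $n\geq 1$.

We have $\HH_n(A)_j=0$ for $j\leq 1$ by (\ref{equ:low}). The same holds for $2<j<a$, because both $\HH_n(J)_j$ and $\HH_n(\bar B)_j$ vanish there. Next, $\HH_{n+1}(\bar B)_1=0=\HH_n(\bar B)_2$ gives
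$$\HH_n(A)_2\simeq\HH_n(J)_2=\Cok(V_{n+1}\otimes I_1\longrightarrow V_n\otimes I_2).$$
Finally, $\HH_n(A)_a=\HH_n(\bar B)_a$, since $A_a=B_a$ and $A_{a-1}\rightarrow B_{a-1}$ is onto. So all the homology is represented by elements of $V_n\otimes\fs_A$. This proves (E$_n$), and also that $Y_{n+1}=\HH_n(A)$.

The kernel of $V_{n+1}\otimes I_1\rightarrow V_n\otimes I_2$ is $\HH_{n+1}(J)_1$. By (\ref{equ:low}) it is isomorphic to $\HH_{n+2}(\bar B)_0=G_{n+2}$. Hence for $n\geq 2$ we have $Z_n=0$ and
$$\dim Y_n=(\dim I_2)b_{n-1}-(\dim I_1)b_n+g_{n+1}+(y\tau_{\bar B}g)_n .$$
Using $g_{n+1}+g_n=(qy^{p-1}ug)_n$, we find that
$$f_A=(\dim I_1)u^m-(\dim I_2)yu^m+f_{\bar B}-qy^{p-1}u$$
has the required property. Each of its four terms lies in $\mathcal{D}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:betti}]
By Proposition \ref{prop:defects}, there is a finite direct sum $T$ of blocks, concentrated in degrees at most $\ell$, whose defects add up to $-f_A$ modulo $\chi$. Since $a>\ell$, the module $T$ is an $A$-module annihilated by $\fs_A$. Let $\eta$ be the direct sum of the maps attached to the blocks. Let $\fs$ be the direct sum of $\fs_A$ and of the subspaces attached to the blocks. This is a gluing datum.

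The spaces $Z_n$ and $Y_n$ and the condition (E$_n$) decompose along the summands of $N=A\oplus T$. By (\ref{equ:defect}) and Lemma \ref{lem:ring}, condition (E$_n$) holds for all $n\geq 1$, and $\dim Z_n=\dim Y_n$ for large $n$. Moreover,
$$Z_{n+p}=Z_n\otimes W,\qquad Y_{n+p}=Y_n\otimes W\qquad(n\geq 1),$$
so the two dimensions agree for all $n\geq 1$.

The entries of $\partial_1,\dots,\partial_p$ form a basis of $A_1$. We can therefore prescribe $\Gamma_1,\dots,\Gamma_p$ arbitrarily by a choice of $\gamma$, and we choose them to be matchings. Then $\Gamma_{n+p}=\Gamma_n\otimes\id_W$ shows that every $\Gamma_n$ is a matching.

Put $R=R_\gamma$. By Proposition \ref{prop:glue}, the complex $V\otimes R$ is a minimal free resolution of $M=\Cok\partial_1$. Thus $\beta_n(M)=b_n$, and $\Omega^p(M)\simeq\Cok(\partial_1\otimes\id_W)\simeq M^{\oplus q}$.
\end{proof}

\begin{rem}
The ring in Theorem \ref{thm:betti} is never Gorenstein. Indeed, over an artinian Gorenstein ring, taking syzygies preserves the number of non-free indecomposable summands. We do not know whether Corollaries \ref{cor:dense} and \ref{cor:drop} below remain true for Gorenstein rings.
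\end{rem}

\section{An application: Betti numbers of exponential growth}

In this section, we read off two consequences of Theorem \ref{thm:betti} and give a numerical example. The field $k$ is arbitrary.

The module in Theorem \ref{thm:betti} satisfies $\beta_{n+p}(M)=q\beta_n(M)$, so its curvature is $q^{1/p}$. For a real number $\rho\geq 1$, the integer $q=\lfloor\rho^p\rfloor+1$ satisfies $q\geq 2$ and $\rho^p<q\leq 2\rho^p$. Hence $q^{1/p}$ tends to $\rho$ as $p$ grows, and we obtain the following.

\begin{cor}\label{cor:dense}
The curvatures of finitely generated modules over artinian local $k$-algebras are dense in $[1,\infty)$. In particular, there is no constant $c>1$ such that $\curv M>1$ always implies $\curv M\geq c$. \hfill $\square$
\end{cor}

The next result shows that Avramov's question has a negative answer for modules of exponential growth.

\begin{cor}\label{cor:drop}
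Let $1\leq\rho<\sqrt{5}/2$ and $\varepsilon>0$. Then there exist an artinian local $k$-algebra $R$, a finitely generated $R$-module $M$ and an integer $d\geq 1$ such that $\rho<\curv M<\rho+\varepsilon$ and
$$\beta_{n+d}(M)<\varepsilon\,\beta_n(M)\quad\mbox{for infinitely many }n.$$
\end{cor}

\begin{proof}
Let $d\geq 2$, $p=2d$ and $q=\lfloor\rho^p\rfloor+1$. Apply Theorem \ref{thm:betti} to a sequence $g$ supported on the multiples of $p$. The bounds on the curvature hold for large $d$.

Put $r=m/2=4d-2$. For $0\leq e\leq r$, we have
$$\theta_e:=\binom{2r}{r+e}\Big/\binom{2r}{r}=\prod_{i=1}^e\Big(1-\frac{e}{r+i}\Big)\leq\Big(\frac{r}{r+e}\Big)^e .$$
Since $r<4d$, this gives $\theta_d\leq(4/5)^d$ and $\theta_{3d}\leq(4/7)^{3d}\leq(4/5)^{2d}$.

Let $n=r+jp$ with $j\geq 0$. Then $\beta_n(M)\geq g_{jp}\binom{2r}{r}$, whereas
$$\beta_{n+d}(M)=g_{jp}\sum_{i=-1}^{2}q^i\binom{2r}{r+d-2id}.$$
With $x=q(4/5)^d$, it follows that
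$$\frac{\beta_{n+d}(M)}{\beta_n(M)}\leq(1+q)\theta_d+(q^2+q^{-1})\theta_{3d}\leq 2x+2x^2 .$$
Finally, $x\leq 2(4\rho^2/5)^d$ tends to zero as $d$ grows.
\end{proof}

\begin{exm}
{\rm Take $p=7$ and $q=2$, so that $m=24$. Let $g_{7j}=2^{j+3}$ for $j\geq -3$, and let the other $g_n$ be zero. Theorem \ref{thm:betti} gives a module $M$ over an artinian local ring with $\Omega^7(M)\simeq M\oplus M$ and
\begin{align*}
\beta_5(M)&=8\tbinom{24}{5}+4\tbinom{24}{12}+2\tbinom{24}{19}=11241664,\\
\beta_6(M)&=8\tbinom{24}{6}+4\tbinom{24}{13}+2\tbinom{24}{20}=11082596.
\end{align*}
So the Betti numbers of $M$ double every seven steps, and yet $\beta_{7j+6}(M)<\beta_{7j+5}(M)$ for every $j\geq 0$.}
\end{exm}

\end{document}
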